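\documentclass[1p]{elsarticle}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newproof{pf}{Proof}

\begin{document}

\title{A short proof of the 1--2--3 Conjecture for graphs with minimum degree at least six}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Can the edges of every connected graph of order at least three be weighted with $1,2,3$ so that no two neighbours get the same sum of incident weights? This question of Karo\'nski, {\L}uczak and Thomason is known as the 1--2--3 Conjecture. Przyby{\l}o answered it affirmatively, by a probabilistic argument, for graphs whose minimum degree $\delta$ and maximum degree $\Delta$ satisfy $\delta\geq C\log\Delta$ with a large constant $C$. Keusch later settled it in general. We give a short, deterministic and self-contained proof for all graphs with $\delta\geq 6$, which yields Przyby{\l}o's theorem with $C=8$. It rests on a streamlined form of Keusch's basic construction. The parity obstruction to this construction, which causes most of the technical work in Keusch's proof, is removed by reweighting edges at a single vertex.
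\end{abstract}

\maketitle

\section{Introduction}

All graphs in this paper are finite and simple. By a \emph{$k$-weighting} of a graph $G=(V,E)$ we mean a function $\omega:E\to\{1,\ldots,k\}$. The \emph{sum} of a vertex $v$ is then $s(v):=\sum_{e\ni v}\omega(e)$. Two adjacent vertices with equal sums are \emph{in sum conflict}, and a weighting without sum conflicts is called \emph{vertex-colouring}. The following statement, the \emph{1--2--3 Conjecture}, is due to Karo\'nski, {\L}uczak and Thomason~\cite{KLT}.

\begin{conjecture}\label{Conj}
If $G$ is connected and has at least three vertices, then it has a vertex-colouring $3$-weighting.
\end{conjecture}

The problem is a local counterpart of the irregularity strength of Chartrand et al.~\cite{Chartrand}, where all the sums are required to differ. Reading weights as edge multiplicities, it asks whether doubling and tripling some edges is enough to make the degrees of all neighbours distinct.

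Vertex-colouring $k$-weightings of the graphs in Conjecture~\ref{Conj} were obtained successively for $k=30$~\cite{A30}, $k=16$~\cite{A16} and $k=13$~\cite{WangYu}, and then for $k=5$ by Kalkowski, Karo\'nski and Pfender~\cite{KKP}. Three weights were shown to suffice for $3$-colourable graphs~\cite{KLT}, for large and very dense graphs~\cite{Zhong}, and for regular graphs of large degree~\cite{PrzRegular}. Przyby{\l}o~\cite{Prz} then proved the following theorem, using several rounds of the Lov\'asz Local Lemma and a specially designed probability distribution. (The logarithm is natural.)

\begin{theorem}\label{ThLog}
For some absolute constant $C$, all graphs with maximum degree $\Delta\geq 2$ and minimum degree $\delta\geq C\log\Delta$ have vertex-colouring $3$-weightings.
\end{theorem}

Keusch subsequently introduced a method based on maximum cuts and flows, with which he reached $k=4$~\cite{Keusch4} and finally proved Conjecture~\ref{Conj} in full~\cite{Keusch3}. His basic construction works when a certain set of vertices has even size. To cover the other graphs he removes one or two vertices, builds partitions adapted to prescribed paths, modifies weights along such paths, and reduces every graph to one of three situations by a case analysis.

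We show that a small constant lower bound on the degrees makes the special partitions, the path modifications and this reduction unnecessary. We also shorten the basic construction itself. The outcome is an elementary proof, relying on no external results, of the following statement.

\begin{theorem}\label{ThSix}
Every graph with minimum degree $\delta\geq 6$ has a vertex-colouring $3$-weighting.
\end{theorem}

Since $8\log 2>5$, Theorem~\ref{ThSix} implies Theorem~\ref{ThLog} with $C=8$. Our contribution is the proof: the statement is a special case of Keusch's theorem, and we do not recover that theorem for $\delta\leq 5$.

\section{Outline of the Ideas Behind the Proof of Theorem~\ref{ThSix}}

We split $V$ into an independent set $U$ and its complement $W$ so that the edges between them form a connected spanning subgraph $K$. We would like the sums in $U$ to be even, and the sums in $W$ to be odd and distinct for neighbours. The edges inside $W$ can bring every sum in $W$ to within $1$ of a suitable odd target, and the edges of $K$ can then supply the missing $\pm1$. As the number of odd sums is always even, this succeeds only if $|W|$ is even.

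Up to this point the plan is Keusch's~\cite{Keusch3}. Lemma~\ref{LemBalance} below is a reformulation of~\cite[Lemma~2]{Keusch4}, Lemma~\ref{LemTargets} is essentially~\cite[Lemma~3]{Keusch3}, and Subsections~\ref{SubUW} and~\ref{SubInitial} are pared-down versions of~\cite[Lemmas~2, 5 and~7]{Keusch3}. In proving Lemma~\ref{LemTargets} we replace his auxiliary network and its decomposition into paths by a single cancellation in a balanced orientation.

If $|W|$ is odd, we keep the same partition and give even sums to one or three vertices of $W$. The main new observation is that for $\delta\geq 6$ one of two convenient configurations is always present.

In the first, some vertex of $U$ has five neighbours which are leaves of $K$. It then suffices to reset the weights of one or three pendant edges of $K$.

In the second, some $z\in W$ has at least two neighbours in $U$ and $K-z$ is connected. We then put odd weights on edges between $z$ and $U$, as in~\cite[Lemma~8]{Keusch3}, and choose between $1$ and $3$ by looking at residues modulo $4$. This last device is adapted from the treatment of the final vertex by Kalkowski, Karo\'nski and Pfender~\cite{KKP}. We extend it so that one of these edges may keep weight $2$, which disposes of the parity hypothesis in Keusch's lemma.

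\section{Tools}

Let $H$ be a graph and let $\sigma:V(H)\to\{-1,1\}$. An edge $uv$ is a \emph{cut edge} if $\sigma(u)\neq\sigma(v)$, and an \emph{inner edge} otherwise. We call $\sigma$ a \emph{maximum cut} if it maximizes the number of cut edges. Edges that have been given a direction are called \emph{arcs}. The first lemma follows by the standard augmenting path argument.

\begin{lemma}\label{LemBalance}
Let $\sigma$ be a maximum cut of $H$, and let some of the inner edges be directed. Then some of the cut edges can be directed so that every vertex has equally many entering and leaving arcs.
\end{lemma}

\begin{pf}
Write $b(v)$ for the number of arcs entering $v$ minus the number leaving $v$. Direct some of the cut edges so as to minimize $\sum_v|b(v)|$, and suppose that this minimum is positive. As $\sum_v b(v)=0$, there is a vertex $p$ with $b(p)>0$. Let $X$ be the set of vertices, including $p$, that can be reached from $p$ by a path of cut edges each of which is undirected or directed backwards.

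Consider the edges with exactly one end in $X$. There are at least as many cut edges as inner edges among them, for otherwise negating $\sigma$ on $X$ would give a larger cut. By the definition of $X$, all these cut edges are directed out of $X$. Hence $\sum_{v\in X}b(v)\leq 0$, so $b(q)<0$ for some $q\in X$.

On a path from $p$ to $q$ as above, direct the undirected edges forwards and erase the directions of the others. This decreases $b(p)$ by $1$, increases $b(q)$ by $1$ and preserves all other values of $b$, contradicting minimality. \qed
\end{pf}

\begin{lemma}\label{LemTargets}
Let $H$ be a graph with an even integer $h(v)$ assigned to each vertex $v$. There exist $x:E(H)\to\{-1,0,1\}$ and $y:V(H)\to\{-1,1\}$ such that the numbers
$$f(v)=h(v)+y(v)+\sum_{e\ni v}x(e)$$
are odd, and $f(u)\neq f(v)$ for every $uv\in E(H)$.
\end{lemma}

\begin{pf}
Fix a maximum cut $\sigma$ and an ordering of the vertices. We first choose the values $f(v)$, one by one. Suppose $v$ is joined by inner edges to exactly $m$ earlier vertices. Of the $2m+2$ consecutive odd integers $h(v)\pm1,h(v)\pm3,\ldots,h(v)\pm(2m+1)$, exactly $m+1$ are congruent to $\sigma(v)$ modulo $4$. Let $f(v)$ be one of these not used by any of those $m$ vertices, and write
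$$f(v)=h(v)+y(v)+2j(v)y(v),\qquad y(v)\in\{-1,1\},\quad 0\leq j(v)\leq m.$$
The ends of an inner edge receive distinct values by this choice, and the ends of a cut edge receive values distinct modulo $4$.

It remains to find $x$ with $\sum_{e\ni v}x(e)=2j(v)y(v)$ for all $v$. Let each vertex $v$ \emph{select} $j(v)$ inner edges joining it to earlier vertices; no edge is selected twice. Put $x(e):=y(v)$ on these edges, and direct them towards $v$ if $y(v)=\sigma(v)$ and away from $v$ otherwise. Now apply Lemma~\ref{LemBalance}. Put $x(e):=\sigma(u)$ on each directed cut edge $e$, where $u$ is its tail, and $x(e):=0$ on all undirected edges.

Fix a vertex $v$. By the conclusion of Lemma~\ref{LemBalance}, the sum $\sum_{e\ni v}x(e)$ does not change if we add $\sigma(v)$ to the term of each arc entering $v$ and subtract $\sigma(v)$ from the term of each arc leaving $v$. After this,
\begin{itemize}
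\item a directed cut edge contributes $-\sigma(v)+\sigma(v)=0$ if it enters $v$, and $\sigma(v)-\sigma(v)=0$ if it leaves $v$;
\item an edge selected by its other end $u$ contributes $y(u)-y(u)=0$, because $\sigma(u)=\sigma(v)$;
\item an edge selected by $v$ contributes $y(v)+y(v)$.
\end{itemize}
The sum therefore equals $2j(v)y(v)$. \qed
\end{pf}

\section{Proof of Theorem~\ref{ThSix}}

Let $G=(V,E)$ be a graph with minimum degree at least $6$. Components can be weighted separately, so we assume that $G$ is connected. Throughout, $d(v)$ is the degree of $v$ in $G$, and $s(v)$ is its sum under the current weighting.

\subsection{Choosing $U$ and $W$}\label{SubUW}

Consider the nonempty independent sets whose incident edges form a connected graph; any single vertex is such a set. Let $U$ be a maximal one, and let $K$ be the graph formed by its incident edges.

Then $K$ spans $G$. Indeed, otherwise some vertex outside $K$ has a neighbour in $K$. This vertex has no neighbour in $U$, so it could be added to $U$, contrary to maximality. Thus, with $W:=V\smallsetminus U$, the graph $K$ is connected and bipartite with sides $U$ and $W$, and it contains all edges of $G$ between them.

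We call a vertex of $W$ \emph{private} if it has exactly one neighbour in $U$, and \emph{shared} if it has at least two.

\subsection{Initial Weightings}\label{SubInitial}

Let $W'\subseteq W$ be such that $K':=K[U\cup W']$ is connected, and let $T\subseteq U\cup W'$ have even size. We define a $3$-weighting $\omega_{W',T}$ of $G$.

First apply Lemma~\ref{LemTargets} to $G[W']$ with $h(w)=2d(w)$. This gives $x$ on the edges inside $W'$, together with signs $y(w)$ and odd targets $f(w)$ for $w\in W'$, where neighbours have distinct targets.

Next split $T$ into pairs, join each pair by a path in $K'$, and let $J$ be the set of edges lying on an odd number of these paths. A vertex meets an odd number of edges of $J$ if and only if it belongs to $T$. For each $w\in W'$, let $x$ take the alternating values $y(w),-y(w),y(w),\ldots$ on the edges of $J$ at $w$. This is consistent, as each edge of $J$ has exactly one end in $W'$. These values add up to $y(w)$ if $w\in T$, and to $0$ otherwise.

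Set $x:=0$ on all remaining edges of $G$, and let $\omega_{W',T}:=2+x$. Under this weighting,
\begin{equation}\label{EqParity}
T\text{ is exactly the set of vertices of $G$ with odd sums,}
\end{equation}
and for $w\in W'$,
\begin{equation}\label{EqSums}
s(w)=\begin{cases} f(w) & \text{if } w\in T,\\ f(w)-y(w) & \text{if } w\notin T.\end{cases}
\end{equation}

If $|W|$ is even, then $\omega_{W,W}$ is vertex-colouring, since the vertices of $W$ attain their odd targets and the independent set $U$ has even sums. From now on we assume that $|W|$ is odd.

\subsection{Final Sums When Some Vertex Has Five Private Neighbours}\label{SubPrivate}

Suppose that some $u\in U$ has at least five private neighbours. Start from $\omega_{W,T}$ with $T=W\cup\{u\}$. Every $w\in W$ has sum $f(w)$, and $u$ is the only vertex of $U$ with an odd sum.

Choose three private neighbours $w_1,w_2,w_3$ of $u$ with the same sign $y(w_i)=\varepsilon$. As $w_i\in T$ and $uw_i$ is the only edge of $K$ at $w_i$, this edge lies in $J$ and has weight $2+\varepsilon$.
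\begin{itemize}
\item If $s(w_i)\neq s(u)$ for some $i$, reset the weight of this one edge $uw_i$ to $2$. The sums of $u$ and $w_i$ both change by $-\varepsilon$, so they become even and remain distinct.
\item Otherwise $w_1,w_2,w_3$ have the same target, namely $s(u)$, and hence are pairwise non-adjacent. Reset all three weights to $2$. The sum of $u$ changes by $-3\varepsilon$ and that of each $w_i$ by $-\varepsilon$, so all four become even and $s(u)\neq s(w_i)$ for each $i$.
\end{itemize}
In both cases the reset edges are the only edges with even sums at both ends, and every vertex with an odd sum lies in $W$ and attains its target. Hence there are no sum conflicts.

\subsection{Final Sums in the Remaining Case}\label{SubShared}

Now every vertex of $U$ has at most four private neighbours, and thus at least two shared ones. Fix $u_0\in U$, and let $z$ be a shared vertex whose distance from $u_0$ in $K$ is largest. Then $K-z$ is connected: a shortest path from $u_0$ to any other shared vertex avoids $z$, every vertex of $U$ has a shared neighbour other than $z$, and every private vertex has a neighbour in $U$.

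Let $W':=W\smallsetminus\{z\}$, and let $Z$ be the set of neighbours of $z$ in $U$, so that $|W'|$ is even and $|Z|\geq 2$. Define a set $A$ consisting of an even number of neighbours of $z$ by
$$A:=\begin{cases}
Z & \text{if $|Z|$ is even},\\
Z\cup\{w_0\} & \text{if } |Z|\in\{3,5\},\\
Z\text{ with one vertex removed} & \text{if $|Z|$ is odd and } |Z|\geq 7.
\end{cases}$$
In the second case $w_0$ is any neighbour of $z$ in $W'$, which exists since $d(z)\geq 6$.

Start from $\omega_{W',T}$, where $T$ is the symmetric difference of $W'$ and $A$, a set of even size. All edges at $z$ have weight $2$. Change the weight of $zu$ to $1$ for every $u\in A\cap Z$ and, in the second case, change the weight of $zw_0$ to $2+y(w_0)$. By~\eqref{EqParity} and~\eqref{EqSums}, every $w\in W'$ now has sum $f(w)$ and all sums in $U$ are even. The sum of $z$ is even too, because $|A|$ is even. It thus remains to make the even numbers
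$$D(u):=s(z)-s(u),\qquad u\in Z,$$
all nonzero.

To \emph{switch} a vertex $u\in A\cap Z$ means to change the weight of $zu$ from $1$ to $3$ or from $3$ to $1$. This preserves all parities and all sums in $W'$. It leaves $D(u)$ unchanged, and adds $2$ or $-2$, respectively, to every other value of $D$.

Switching $u$ changes $s(u)$ by $\pm2$ and affects no other sum in $Z$, and at most one vertex of $Z$ cannot be switched. We may therefore first make all sums in $Z$ congruent modulo $4$. If then $D\equiv 2\pmod 4$ on $Z$, we are done. So assume that $D\equiv 0\pmod 4$ on $Z$.
\begin{itemize}
\item If $D(u)\neq 0$ for some $u\in A\cap Z$, switch $u$. Then $D(u)$ remains nonzero, and every other value of $D$ becomes $2$ modulo $4$.
\item If $D$ vanishes on $A\cap Z$ and $Z\subseteq A$, switch two vertices, chosen with equal weights on their edges to $z$ when $|Z|\geq 3$. Then $D=\pm2$ at these two vertices and $D=\pm4$ at any others.
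\item If $D$ vanishes on $A\cap Z$ and $Z\not\subseteq A$, then $|A\cap Z|\geq 6$. Switch three vertices with equal weights on their edges to $z$. Then $D=\pm4$ at these three vertices and $D\equiv 2\pmod 4$ at all others.
\end{itemize}
In each case $D$ has no zero, so the resulting $3$-weighting is vertex-colouring. This proves Theorem~\ref{ThSix}, and with it Theorem~\ref{ThLog}. \qed

\end{document}
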